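# A Short Analysis of Distributed Interview Selection in Large Random Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

In the residency match and in school choice, a candidate can investigate only a few programs before Deferred Acceptance is run. Cole and Jangir (2025) showed that, in a random market with public ratings, it is nearly optimal for her to choose her $k$ favorites among the programs rated about as highly as she is. For all but the lowest-rated candidates, this strategy is an $\epsilon$-Nash equilibrium and rarely leaves a candidate unmatched. *Is there a simple reason why?*

We give a short proof of their two main theorems. It uses one induction, which covers both sides of the market and both the residency and school-choice settings. Each step removes one agent, counts the vacancies near its rating, and puts the agent back. Since any one candidate has a bounded effect on the vacancies, their number is concentrated. The proof needs no discretization and no stochastic dominance argument. It also gives slightly better constants and allows $k$ to be polynomial in the size of the market.

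## 1 Introduction

A doctor has time for only $k$ interviews, though her field has thousands of programs. Suppose she looks only at programs whose standing is close to her own. How likely is she to end up with no position? How much could she have gained by aiming higher? A student drawing up a short list of schools faces the same questions.

Cole and Jangir [CJ25] answered them for markets cleared by the Deferred Acceptance (DA) algorithm of Gale and Shapley [GS62]. Apart from a bottom tier of agents, they obtain the following.

- In school choice, a student is unmatched with probability $e^{-\Omega(k)}$, and she gains at most $O(\ln k/k)$ by deviating.
- In the residency setting, the corresponding bounds are $e^{-\Omega(\sqrt{k\ln k})}$ and $O(\sqrt{\ln k/k})$.
- The probability that a program is left with a vacancy falls exponentially in its capacity.
- The equilibrium holds whatever the bottom tier of candidates does.

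Their proof follows truncated runs of DA proposal by proposal. It uses four kinds of run: for a doctor, for a hospital, for an interval of doctors, and for an interval of hospitals. After the utilities are discretized, each kind is compared with an independent process by an induction over its computation tree. The runs for intervals also require the removal of colliding edges and a negative correlation argument.

We prove the same theorems by looking only at the outcomes of DA. Two observations make this possible.

- Changing one doctor's preferences may change many matches, but it changes at most two vacancies of the other agents. So bounds for individual agents yield high-probability bounds on the number of vacancies. This replaces the runs for intervals.
- An agent does well if enough of its neighbors would have a vacancy in its absence. The market without the agent reveals little about the agent's edges, so the probability of this event can be calculated directly. This replaces the computation trees.

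### 1.1 Related Work

The utility model is due to Lee [Lee16], and Allman and Ashlagi [AA23] added interview values to it. Agarwal and Cole [AC23] analyzed Lee's model by cutting all the lists on one side at a common utility and counting the resulting surplus of agents. Cole and Jangir [CJ25] carried this over to short lists. They work downward through the ratings and subtract from the surplus the higher-rated agents who fail to match. We keep the cut, the surplus count and the downward induction from these two papers, along with the plan of bounding a deviator's gain by the width of her rating range. We do not use any of their lemmas.

Our other tools also have precedents. Immorlica and Mahdian [IM05] studied an agent's stable partners by truncating its list. Cai and Thomas [CT22] combined this with the Rural Hospitals Theorem and a run in which one agent rejects everyone. Gonczarowski, Heffetz and Thomas [GHT22] describe the hospitals a doctor can obtain through hospital-proposing DA run without her. Claim 4.2(b) and the upper bound in Claim 4.7 are variants of these ideas. The effect of adding one agent, our Claim 4.1, is classical in spirit [Cr91, BRR97]. Schwartz and Song [SS21] applied McDiarmid's inequality to statistics of stable matchings when the colleges' preferences are strongly correlated. We need only vacancy counts, for which no such assumption is required. Our contribution is to combine these ideas into a short proof.

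Other analyses of markets with few interviews include [ACRS25] and [AASY25]. They concern tiered markets and stability notions that account for the interviews not held.

**Roadmap.** Section 2 gives the model and Section 3 the theorems. Section 4.1 proves two deterministic facts about DA, Section 4.2 carries out the induction, and Section 4.3 deduces the equilibrium. Section 5 discusses the limits of the results, and Section 6 concludes. The appendix contains two routine tail estimates.

## 2 Model

### 2.1 The Residency Setting

The model is that of [CJ25]. There are $n$ doctors, each of capacity 1, and $n/\kappa$ hospitals, each of capacity $\kappa$. We write $c_x$ for the capacity of agent $x$.

Every agent $x$ has a public rating $r(x)$. Every doctor-hospital pair has a private value $v(d,h)$ and two interview values, $\iota(d,h)$ and $\iota(h,d)$. All of these are independent and uniform on $[0,1)$, and we ignore ties, which have probability zero. Doctor $d$ has utility $r(h)+v(d,h)+\iota(d,h)$ for hospital $h$, and utility 0 if she is unmatched. Hospital $h$ has utility $r(d)+\iota(h,d)$ for $d$.

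A *strategy* for a doctor selects at most $k$ hospitals to interview, using the ratings, her private values and her own coins. On learning her interview values at these hospitals, she lists some or all of them in some order. Hospitals rank their applicants by utility, and doctor-proposing DA determines the outcome.

Fix a parameter $\alpha$. The *cone* $C(d)$ is the set of hospitals rated in $[r(d)-5\alpha,\,r(d)+5\alpha)$; this is the choice $a=5$ of [CJ25]. The cone $C(h)$ is the set of doctors $d$ with $h\in C(d)$. A doctor *complies* if she selects the $k$ hospitals of $C(d)$ with the highest private values (all of them, if there are fewer) and lists them by utility. Agents rated below $5\alpha$ are *bottommost*.

**The School Choice Setting.** Students play the part of doctors and schools that of hospitals. The only difference is that each school has utility $r(d)$ for student $d$. In the proofs we speak of doctors and hospitals in both settings.

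It is convenient to shift the utilities. The *worth* of $y$ to $x$ is
$$
u(d,h)=r(h)-(1-v(d,h))-(1-\iota(d,h)),\qquad
u(h,d)=\begin{cases} r(d)-(1-\iota(h,d)) &\text{(residency)},\\ r(d)&\text{(school choice)}.\end{cases}
$$
Thus $u(x,y)\le r(y)$ always. The *record* of doctor $d$ consists of $v(d,\cdot)$, $\iota(d,\cdot)$, $\iota(\cdot,d)$ and her coins. Given the ratings, the records are independent.

### 2.2 The Deferred Acceptance Algorithm

A *market* is a bipartite graph of doctors and hospitals in which each agent strictly orders its edges. The market $M$ of our model has an edge $(d,h)$ when $d$ lists $h$. For any market $N$, we write $N-x$ for $N$ with agent $x$ removed.

A *matching* is a set of edges with at most $c_x$ edges at each agent $x$. It is *stable* if there is no edge outside it such that each endpoint either has spare capacity or prefers that edge to one of its matched edges.

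In DA one side proposes. While some proposer has spare capacity and an untried edge, it proposes along its best untried edge. A receiver holds its best offers, up to its capacity, and rejects the rest. We use two classical facts [GS62, GS85, Ro86, RS90].

**Observation 1.**

1. Whichever side proposes, DA ends in a stable matching that does not depend on the order of the proposals.
2. (Rural Hospitals Theorem.) Each agent has the same number of partners in all stable matchings.

We may therefore speak of an agent's number of *vacancies* in a market, meaning its unused capacity in any stable matching. An agent with no vacancy is *full*.

**Definition 2.1.** Let $x$ order its edges by worth. We say that $x$ *secures* $b$ if DA, with $x$'s side proposing, gives it $c_x$ partners each worth at least $b$.

Securing $-\infty$ is the same as being full. An agent that secures $b$ never proposes along an edge worth less than $b$, since it would then have spare capacity and no untried edge worth $b$ or more.

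## 3 Results

In both theorems, $k\ge2$ and $n\ge\kappa^2k^3$. All non-bottommost candidates comply, while the bottommost ones use arbitrary strategies. Probabilities and expectations are conditional on the rating of the agent in question.

**Theorem 3.1 (School choice).** *Let $\alpha=42\ln k/k$.*

1. *No student rated at least $5\alpha$ can raise her expected utility by more than $\epsilon=15\alpha$ by changing her strategy.*
2. *Each such student is unmatched with probability at most $e^{-k/5}$.*
3. *Each school rated at least $10\alpha$ has a vacancy with probability at most $k^{-2\kappa}$. If all students comply, this holds for each school rated at least $5\alpha$.*

**Theorem 3.2 (Residency).** *Let $\alpha=(42\ln k/k)^{1/2}$.*

1. *No doctor rated at least $5\alpha$ can raise her expected utility by more than $\epsilon=15\alpha$ by changing her strategy.*
2. *Each such doctor is unmatched with probability at most $e^{-k\alpha/5}$.*
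3. *Each hospital rated at least $10\alpha$ has a vacancy with probability at most $e^{-\kappa k\alpha/21}$. If all doctors comply, this holds for each hospital rated at least $5\alpha$.*

These imply the two main theorems of [CJ25], which use the same values of $\alpha$. With $L=(k\ln k/21)^{1/2}$, the residency setting has $k\alpha=21\sqrt2\,L$, and the non-match bounds compare as follows.

| Agent | [CJ25] | Here |
|---|---|---|
| Student | $e^{-4k/21}$ | $e^{-k/5}$ |
| School | $k^{-3\kappa/2}$ | $k^{-2\kappa}$ |
| Doctor | $e^{-4L}$ | $e^{-5.9L}$ |
| Hospital | $e^{-3\kappa L/8}$ | $e^{-\sqrt2\,\kappa L}$ |

Cole and Jangir assume that $k=O(\ln n)$ and that $n$ is sufficiently large. The lower bound on $n$ used in their appendix implies $n\ge\kappa^2k^3$. Their hospital bounds are stated under the hypothesis that every candidate uses her cone. Section 5 shows that some such hypothesis is necessary.

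## 4 The Analyses

### 4.1 Overview of the Leave-One-Out Argument

Let $x$ be a doctor or a hospital. Call its side $X$ and the other side $Y$, and set
$$t=r(x)-2\alpha .$$
The *cut market* $M^t$ is obtained from $M$ by having each agent in $Y$ discard its first edge worth less than $t$, together with all later edges.

In $M^t-x$, only members of $X$ rated at least $t$ can be matched. So the members of $Y$ rated above $r(x)-5\alpha$ have about $3\alpha n$ vacancies between them. By induction, few of these vacancies lie above $x$'s cone, so most lie inside it. When $x$ is put back, it is then likely to have $c_x$ good edges to agents with vacancies.

The next two claims supply everything we need to know about DA for this argument.

**Claim 4.1.** *Let $x$ be an agent in any market $N$.*

*(a) In passing from $N-x$ to $N$, the absolute changes in the other agents' numbers of vacancies sum to at most $c_x$.*

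*(b) If $x$ has at least $c_x$ neighbors that are not full in $N-x$, then $x$ is full in $N$.*

*Proof.* Run DA on $N-x$ with $x$'s side proposing, then admit $x$ and continue. This is a run on $N$.

During the continuation, no receiver's number of partners falls. No proposer other than $x$ ends with more partners than it had, because it was either full or out of untried edges. Counting the matched edges from both sides gives
$$
(\text{total gain of the receivers})+(\text{total loss of the other proposers})=\text{number of partners of }x .
$$
This proves (a).

For (b), suppose $x$ does not end full. Then it has proposed to all its neighbors, so each neighbor that had a vacancy has gained at least one partner. By the identity above, there are fewer than $c_x$ such neighbors. ∎

**Claim 4.2.**

*(a) If $y\in Y$ secures $t$ in $M$, then $y$ is full in $M^t$.*

*(b) Suppose $x$ orders its edges by worth. Suppose also that in $M^t$ it has $c_x$ edges, each worth at least $b$ to it, that lead to agents who are not full in $M^t-x$. Then $x$ secures $b$ in $M$.*

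*Proof.* (a) The lists of $Y$ in $M^t$ are prefixes of those in $M$, so a $Y$-proposing run on $M^t$ is an initial part of one on $M$. If $y$ is not full at the end of this part, it has tried all its edges worth at least $t$. It then cannot finish with $c_y$ partners of that worth.

(b) From both $M$ and $M^t$, delete the edges of $x$ worth less than $b$ to $x$. Call the resulting markets $M'$ and $N$. Since $N-x=M^t-x$, Claim 4.1(b) shows that $x$ is full in $N$.

A $Y$-proposing run on $N$ extends to one on $M'$, and a full receiver stays full. So $x$ is full in $M'$. Hence an $X$-proposing run on $M'$ ends with $x$ full, which makes it a complete run on $M$ as well. In this run, all of $x$'s partners are worth at least $b$. ∎

### 4.2 The Analysis for Both Settings

Let $\beta=\alpha$ in the residency setting and $\beta=1$ in school choice. In both cases,
$$
\mathbb P\big[u(h,d)\ge r(d)-2\alpha\big]\ge\beta\qquad\text{and}\qquad k\alpha\beta=42\ln k. \tag{1}
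$$
From here on we need not distinguish the settings.

We may assume $5\alpha<1$, as otherwise the theorems are vacuous. Then $k>5k\alpha\beta=210\ln k$, which for $k\ge2$ forces $\ln k>7$. Put $m=\alpha n$. Since $n\ge\kappa^2k^3$,
$$
k\beta\ge k\alpha\ge 42\ln k\ge294,\qquad m\ge \alpha m\ge(k\alpha)^2\kappa^2k\ge 8\cdot10^4\,\kappa^2k. \tag{2}
$$

We use two standard inequalities.

- **McDiarmid's inequality** [McD89]. Let $Z$ be a function of at most $N$ independent variables, and suppose that changing any one of them changes $Z$ by at most $c$. Then for $s>0$, each of the events $Z>\mathbb EZ+s$ and $Z<\mathbb EZ-s$ has probability at most $\exp(-2s^2/(Nc^2))$.
- **A Chernoff bound.** If $W$ is a sum of independent indicators and $\mathbb EW\ge\mu\ge21c$, then
$$
\mathbb P[W<c]\le e^{2c}\,\mathbb E\,e^{-2W}\le e^{2c-(1-e^{-2})\mu}\le e^{-3\mu/4}. \tag{3}
$$

**Bad events.** Call the ratings *balanced* if, for each side and each interval $I\subseteq[0,1)$, the total capacity of that side's agents rated in $I$ is within $m/25$ of $|I|\,n$. A cone's rating range, intersected with $[0,1)$, has length between $5\alpha$ and $10\alpha$. So balanced ratings give
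$$
4m\le\kappa\,|C(d)|\le10.04\,m\qquad\text{for every doctor } d. \tag{4}
$$

Call a compliant doctor *typical* if

- (i) her $k$ selected private values are all at least $1-\alpha/4$, and
- (ii) at least $k/7$ of her $k$ interview values are less than $1/5$.

The following two estimates are proved in the appendix.

**Claim 4.3.** *Condition on the rating of one agent. With probability at least $1-e^{-\kappa k}$, the ratings are balanced both with and without that agent.*

**Claim 4.4.** *Given balanced ratings, a compliant doctor violates (i) with probability at most $e^{-k}$, and is atypical with probability at most $1/k$.*

An agent is *covered* if it is rated at least $5\alpha$ and, in the case of a hospital, every doctor in its cone complies. In particular, every agent rated at least $10\alpha$ is covered.

**Lemma 4.5.** *Consider at most $n$ doctors and $n/\kappa$ hospitals with fixed balanced ratings, and suppose all non-bottommost doctors comply. Let $x$ be a covered agent.*

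*(a) With probability at least $1-k^{-2}$, $x$ secures $r(x)-7\alpha$.*

*(b) The probability that $x$ is not full is at most $e^{-k\beta/4}+e^{-\kappa k}$ if $x$ is a doctor, and at most $e^{-3\kappa k\alpha/56}+e^{-\kappa k}$ if $x$ is a hospital.*

#### 4.2.1 Proof of Lemma 4.5: The Surplus

We use induction over the covered agents of both sides, in decreasing order of rating. Define $X$, $Y$ and $t=r(x)-2\alpha$ as in Section 4.1. Call an agent of $Y$ *high* if it is rated at least $r(x)+5\alpha$. High agents are covered, so we may assume part (a) for them. This assumption is empty when $x$ is near the top.

**Claim 4.6.** *With probability at least $1-e^{-\kappa k}$, the agents of $C(x)$ have at least $2.9m$ vacancies in total in $M^t-x$. When $x$ is a hospital, this holds counting only typical doctors.*

*Proof.* Let
$$Z=(\text{number of vacancies of high agents in }M^t-x)+(\text{number of atypical compliant doctors}).$$

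A high agent $y$ has $r(y)-7\alpha\ge t$. By the induction hypothesis and Claim 4.2(a), it is full in $M^t$ with probability at least $1-k^{-2}$. By Claim 4.1(a), removing $x$ adds at most $\kappa$ vacancies. Using Claim 4.4 and (2),
$$\mathbb EZ\le \frac n{k^2}+\kappa+\frac nk\le \frac m{100}.$$

Changing one doctor's record amounts, at most, to removing her from $M^t-x$ and inserting her again with new edges. By Claim 4.1(a), this changes the other agents' vacancies by at most 2 in total. Her own vacancy and her typicality each contribute at most 1 more. So $Z$ changes by at most 4, and McDiarmid's inequality gives
$$\mathbb P\Big[Z>\frac m{50}\Big]\le\exp\Big(-\frac{2(m/100)^2}{16n}\Big)=\exp\Big(-\frac{\alpha m}{8\cdot10^4}\Big)\le e^{-\kappa k}.$$

Now we count. The agents of $Y$ rated above $r(x)-5\alpha$ have total capacity at least $(1-r(x)+5\alpha)n-m/25$. Their partners in $M^t-x$ are worth at least $t$, and hence rated at least $t$. The agents of $X$ rated at least $t$ have total capacity at most $(1-r(x)+2\alpha)n+m/25$. This leaves at least $2.92m$ vacancies, each at an agent that is high or lies in $C(x)$. Discarding those at high agents and at atypical doctors removes at most $Z$ of them. ∎

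#### 4.2.2 Proof of Lemma 4.5: Putting Back a Doctor

Let $x=d$, and let $A$ be the set of hospitals in $C(d)$ that are not full in $M^t-d$. By Claim 4.6, $|A|\ge2.9m/\kappa$ except with probability $e^{-\kappa k}$. Condition on a market $M^t-d$ for which this holds. This market is independent of $d$'s record.

For $0<\psi\le1$, call a hospital $h$ selected by $d$ a *witness* if
$$h\in A,\qquad u(h,d)\ge t,\qquad \iota(d,h)\ge1-\psi .$$
The edge to a witness survives the cut.

Taken in decreasing order of private value, $d$'s selections are uniform draws without replacement from $C(d)$. By (1), (2) and (4), whatever happened on the earlier draws, the next one is a witness with probability at least
$$\frac{|A|-k}{|C(d)|}\,\beta\psi\ge\frac{2.9m-\kappa k}{10.04m}\,\beta\psi\ge\frac{\beta\psi}4 .$$
So there is no witness with probability at most $e^{-k\beta\psi/4}$.

Taking $\psi=1$ and applying Claim 4.2(b) with $b=-\infty$ proves (b).

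For (a), take $\psi=\alpha$. If $d$ satisfies (i), a witness is worth at least $r(d)-5\alpha-\alpha/4-\alpha$ to her, so Claim 4.2(b) shows that she secures $r(d)-7\alpha$. By (1) and Claim 4.4, the total failure probability is at most $k^{-10.5}+e^{-k}+e^{-\kappa k}\le k^{-2}$.

#### 4.2.3 Proof of Lemma 4.5: Putting Back a Hospital

Let $x=h$. The market $M^t-h$ is not quite independent of $h$'s edges, because each doctor has only $k$ selections. We will see that a typical doctor has many selections that this market does not reveal, and that $h$ is at least as likely as any other hospital to be among them.

Condition on the following data:

- for each doctor, her list in $M^t-h$, together with the worth of each of its edges to both endpoints;
- for each doctor in $C(h)$, her $k$-th largest in-cone private value.

These data determine $M^t-h$. Each item depends on a single record, so the records remain independent.

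Let $A$ be the set of doctors in $C(h)$ who are unmatched in $M^t-h$, satisfy (i), and have at most $6k/7$ edges in $M^t-h$. The data determine $A$.

We first check that $A$ contains every typical doctor $d\in C(h)$ who is unmatched in $M^t-h$. Any $g\in C(d)$ has $r(g)\le\min\{r(h)+10\alpha,\,1\}$. Since $t=r(h)-2\alpha\ge3\alpha$,
$$r(g)-t\le\min\{12\alpha,\ 1-3\alpha\}\le 4/5 .$$
So an edge with $\iota(d,g)<1/5$ is worth less than $t$ to $d$, and is cut. By (ii), at least $k/7$ of her edges are cut. Claim 4.6 therefore gives $|A|\ge2.9m$ except with probability $e^{-\kappa k}$. Fix data for which this holds.

Let $d\in A$, and let $g\ne h$ be a hospital of $C(d)$ that is not on her list in $M^t-h$. Exchanging $v(d,g)$ with $v(d,h)$ preserves the distribution of her record. The exchange takes each outcome consistent with the data in which she selects $g$ but not $h$ to an outcome with the same data in which she selects $h$ but not $g$. So, conditionally, she is at least as likely to select $h$ as to select $g$. At least $k/7$ of her selections are off that list, and summing over the hospitals off the list gives
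$$\mathbb P[d\text{ selects }h\mid\text{data}]\ge\frac{k}{7\,|C(d)|}.$$

Call $d\in A$ a *witness* if she selects $h$ and $\iota(d,h)\ge1-7\alpha/4$. By (i), $h$ is then worth at least $t$ to her, so the edge survives the cut. The values $\iota(d,h)$ and $\iota(h,d)$ are independent of the data and of the selections. Thus the number of witnesses is a sum of independent indicators, and by (4) its mean is at least
$$2.9m\cdot\frac{\kappa k}{7\cdot10.04m}\cdot\frac{7\alpha}4\ \ge\ \frac{\kappa k\alpha}{14}\ \ge\ 21\kappa .$$
By (3), there are fewer than $\kappa$ witnesses with probability at most $e^{-3\kappa k\alpha/56}$. Claim 4.2(b) with $b=-\infty$ proves (b).

For (a), count only the witnesses with $u(h,d)\ge r(d)-2\alpha$. Each of these is worth at least $r(h)-7\alpha$ to $h$. By (1), their expected number is at least $\kappa k\alpha\beta/14=3\kappa\ln k\ge21\kappa$. By (3) and Claim 4.2(b), $h$ fails to secure $r(h)-7\alpha$ with total probability at most $k^{-9\kappa/4}+e^{-\kappa k}\le k^{-2}$.

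This completes the induction and the proof of Lemma 4.5. ∎

### 4.3 The $\epsilon$-Nash Equilibrium for all but the Bottommost Doctors

**Claim 4.7.** *Let $d$ be a non-bottommost doctor, and fix ratings that are balanced both with and without her. If she complies, her expected utility is at least $r(d)+2-7\alpha-3/k^2$. Under any strategy, it is at most $r(d)+2+7\alpha+1/k$.*

*Proof.* A doctor's utility for a hospital is its worth plus 2, and her utility always lies in $[0,3]$. The lower bound therefore follows from Lemma 4.5(a).

For the upper bound, call a hospital $h$ *closed* if $r(h)>r(d)+7\alpha$ and $h$ secures $r(h)-7\alpha$ in $M-d$. We show that no strategy matches $d$ to a closed hospital.

Suppose she is matched to a closed hospital $h$. Delete her other edges; the matching remains stable. Now consider a hospital-proposing run on $M-d$. In it, $h$ ends full without trying any edge worth less than $r(h)-7\alpha$, whereas $u(h,d)\le r(d)<r(h)-7\alpha$. So this is also a complete run on the market in which $d$ lists only $h$, and it leaves $d$ unmatched. This contradicts the Rural Hospitals Theorem.

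By Lemma 4.5(a), applied to $M-d$, each hospital rated above $r(d)+7\alpha$ is closed with probability at least $1-k^{-2}$. The at most $k$ hospitals that $d$ selects are independent of $M-d$. Hence she is matched to a hospital rated above $r(d)+7\alpha$ with probability at most $1/k$. In that event her utility is at most 3, and otherwise it is at most $r(d)+2+7\alpha$. ∎

*Proof of Theorems 3.1 and 3.2.* By Claims 4.3 and 4.7 and by (2), a deviation gains at most
$$14\alpha+\frac1k+\frac3{k^2}+3e^{-\kappa k}\le15\alpha .$$
By Claim 4.3, Lemma 4.5(b) and (2), a non-bottommost doctor is unmatched with probability at most
$$e^{-k\beta/4}+2e^{-\kappa k}\le3e^{-k\beta/4}\le e^{-k\beta/5}.$$
Likewise, a covered hospital has a vacancy with probability at most
$$e^{-3\kappa k\alpha/56}+2e^{-\kappa k}\le 3e^{-3\kappa k\alpha/56}\le e^{-\kappa k\alpha/21}.$$
The last step uses $\frac3{56}-\frac1{21}=\frac1{168}$ and $\frac{294}{168}>\ln3$.

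Setting $\beta=1$ and $k\alpha=42\ln k$ gives Theorem 3.1. Setting $\beta=\alpha$ gives Theorem 3.2. ∎

## 5 Extensions/Open Problems

**Hospitals Near the Bottom.** Part 3 of the theorems cannot hold for all hospitals rated at least $5\alpha$ if the bottommost doctors behave arbitrarily. To see this, fix $k$ with $5\alpha<1$, let $n/\kappa$ be large, and let the bottommost doctors submit empty lists.

In expectation, the non-bottommost hospitals have exactly as many places as there are non-bottommost doctors. A doctor rated between $5\alpha$ and $6\alpha$ selects only bottommost hospitals with probability bounded below by a positive function of $k$. So in expectation a fraction $c(k)>0$ of those places stay vacant, where $c(k)$ does not depend on $\kappa$. This rules out any bound that tends to 0 as $\kappa$ grows.

**The Hospitals' Utilities.** For a hospital, Lemma 4.5(a) describes the hospital-proposing outcome. That suffices here, since vacancies are the same in all stable matchings and Claim 4.7 uses the hospital-proposing run. We have not treated the hospitals' utilities in the doctor-proposing outcome, which [CJ25] discuss outside their two main theorems.

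**The Request Interview Setting.** Cole and Jangir ask what happens when hospitals grant only some of the interviews requested. One doctor's record can then affect the edges of other doctors, so the bounded-differences step and the conditioning in Section 4.2.3 would both need to be revisited. We leave this open, along with their question of how the bottommost doctors should apply.

## 6 Conclusion

The guarantees for the cone strategy come from three facts. Cutting one side's lists forces vacancies near any non-bottommost rating. The number of vacancies above that rating is small and concentrated. An agent with enough good edges to vacancies does well. None of these facts requires tracking the random evolution of DA, which is why one short induction covers doctors, hospitals, students and schools.

## A The Appendix

**Proof of Claim 4.3.** We use the Dvoretzky–Kiefer–Wolfowitz inequality with Massart's constant [Ma90]. It states that the empirical distribution function of $N$ independent uniform samples is everywhere within $\delta$ of the true one, except with probability at most $2e^{-2N\delta^2}$.

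Apply it to each side, with $\delta=\alpha/100$ and $N\ge n/\kappa$. By (2), $2N\delta^2\ge16\kappa k$. So, except with probability $4e^{-16\kappa k}\le e^{-\kappa k}$, the capacity of each side in every interval $I$ is within $m/50$ of $|I|\,n$. Overwriting one agent's rating with a prescribed value, or removing that agent, changes each of these capacities by at most $\kappa\le m/50$. ∎

**Proof of Claim 4.4.** By (4) and (2), the number of the doctor's in-cone private values that are at least $1-\alpha/4$ is binomial with mean at least $\alpha m/\kappa\ge21k$. By (3), it is less than $k$ with probability at most $e^{-k}$.

Her $k$ interview values are independent and uniform. By McDiarmid's inequality, (ii) fails with probability at most
$$\exp\Big(-2k\big(\tfrac15-\tfrac17\big)^2\Big)=e^{-8k/1225}\le k^{-4/3},$$
using $k>210\ln k$. Finally, $e^{-k}+k^{-4/3}\le1/k$ because $\ln k>7$. ∎
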